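\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{Claim}{Claim}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\baselineskip=17pt

\title{An elementary bound for sums, products and dilates on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A,B \subset \R$ be finite, let $G \subset A \times B$ and let $\lambda \in \R \setminus \{-1,1\}$. We give a short, self-contained proof that
\[
\max \{|A+_G B|, |A+_G \lambda B|, |A\cdot_G B|\} \geq \tfrac17 |G|^{5/9}.
\]
This implies the bound with exponent $6/11$ that Roche-Newton deduced from the Elekes-Szab\'o theorem. No estimate of Szemer\'edi-Trotter type is used.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ and $B$ be finite sets of reals, and regard $G \subset A \times B$ as a bipartite graph. The sums, dilated sums and products along its edges form the sets
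\begin{align*}
A+_G B&:=\{a+b : (a,b) \in G\},\\
A+_G \lambda B&:=\{a+\lambda b : (a,b) \in G\},\\
A\cdot_G B&:=\{ab : (a,b) \in G\}.
\end{align*}
How small can all three be at once? A point $(a,b)$ is determined, up to swapping its coordinates, by $a+b$ and $ab$. Hence one of the sets has at least $(|G|/2)^{1/2}$ elements. For $\lambda=\pm 1$ this is the right order of magnitude, as is shown by Chang's example \cite{Chang}
\begin{equation} \label{chang}
G=\{(\sqrt i+\sqrt j,\ \sqrt i-\sqrt j) : 1 \leq i,j \leq n\}.
\end{equation}
Roche-Newton \cite[Theorem 1.1]{RN} showed that the other dilates behave differently:\footnote{We write $X \gg Y$ or $Y \ll X$ when $X/Y$ is bounded below by a positive absolute constant.}
\begin{equation} \label{RN}
\max \{|A+_G B|, |A+_G \lambda B|, |A\cdot_G B|\} \gg |G|^{6/11}
\end{equation}
whenever $\lambda \notin \{-1,0,1\}$. He also observed that $\lambda=0$ may be allowed.

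\subsection{Earlier proofs}

The proof of \eqref{RN} in \cite{RN} is a reduction to the Elekes-Szab\'o theorem \cite{ES}, in the quantitative form due to Raz, Sharir and de Zeeuw \cite{RSdZ}. That result rests on a substantial amount of algebraic geometry and on an incidence theorem of Szemer\'edi-Trotter type. Solymosi and Zahl \cite{SZ} later sharpened it over $\R$ by adding a further ingredient, which they call \textit{proximity}. Inserting their theorem into the argument of \cite{RN} raises the exponent in \eqref{RN} to $7/12$, the best that we know of.

The most direct route to \eqref{RN} that we can find in the literature is to adapt the work of Sharir, Sheffer and Solymosi \cite{SSS} on distances between two lines. This avoids the algebraic geometry, but the whole gain over the trivial bound then comes from the incidence theorem of Pach and Sharir \cite{PS}.

\subsection{Removing the incidence theorem}

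This note shows that none of these theorems is needed. Using only the intermediate value theorem and the Cauchy-Schwarz inequality, we prove the following.

\begin{Theorem} \label{thm:main}
For all finite $A,B \subset \R$, all $G \subset A \times B$ and all real $\lambda \neq \pm 1$,
\[
\max \{|A+_G B|, |A+_G \lambda B|, |A\cdot_G B|\} \geq \tfrac17 |G|^{5/9}.
\]
\end{Theorem}

Since $6/11<5/9<7/12$, Theorem \ref{thm:main} contains \eqref{RN}, with an explicit constant independent of $\lambda$, although it is weaker than what follows from \cite{SZ}. Its interest lies in the proof.

Two ideas are borrowed. Reading a pair of edges with equal products as an incidence between a point and a hyperbola follows \cite{SSS}, where hyperbolas of the same form appear. Counting only those pairs which are close together in the ordering of the sets is the proximity idea of \cite{SZ}. We implement it by cutting the sets into blocks, a standard device for Cartesian products (see, for example, \cite{SdZ}). What we add is the observation that proximity can \textit{replace} the incidence theorem: once only close pairs are counted, the trivial incidence bound already gives more than \eqref{RN}.

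\subsection{Structure of this note}

Section \ref{sec:incidences} proves the trivial incidence bound, and section \ref{sec:proof} uses it to prove Theorem \ref{thm:main}. Neither section relies on any of the results quoted above.

\section{The trivial incidence bound} \label{sec:incidences}

By a \textit{hyperbola with centre $(u,v)$} we mean a curve in $\R^2$ with equation
\[
(X-u)^2-(Y-v)^2=w, \qquad w \neq 0.
\]
For a set $P$ of points and a set $H$ of hyperbolas, let $I(P,H)$ be the number of pairs $(p,h) \in P \times H$ with $p \in h$. The next lemma is the classical argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}.

\begin{Lemma} \label{lem:trivial}
Suppose that $|P|,|H| \leq N$ and that the hyperbolas in $H$ have distinct centres. Then $I(P,H) \leq \sqrt 3\, N^{3/2}$.
\end{Lemma}

\begin{proof}
Subtracting the equations of two hyperbolas with different centres gives the equation of a line, and a line meets a hyperbola at most twice. So distinct members of $H$ share at most two points. If $r(p)$ is the number of members of $H$ through $p$, then by Cauchy-Schwarz
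\[
I(P,H)^2 \leq |P| \sum_{p \in P} r(p)^2 = |P| \sum_{h,h' \in H} |P \cap h \cap h'| \leq |P| \left(|H||P|+2|H|^2\right) \leq 3N^3. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}} \label{sec:proof}

We may assume that $G$ is non-empty. Put
\[
C:=A+_G B, \qquad D:=A+_G \lambda B, \qquad E:=A \cdot_G B,
\]
and let $n:=\max\{|C|,|D|,|E|\}$ and $k:=\lceil n^{1/5} \rceil \leq n$. List $C$ in increasing order and cut it into \textit{blocks} of $k$ consecutive elements, the last block possibly being shorter. Do the same with $D$.

For points $(a,b),(a',b') \in G$ we use the notation
\[
c=a+b, \qquad d=a+\lambda b, \qquad c'=a'+b', \qquad d'=a'+\lambda b'.
\]
Call the two points \textit{close} if
\begin{itemize}
\item $ab=a'b'$,
\item $c$ and $c'$ lie in the same block of $C$, and
\item $d$ and $d'$ lie in the same block of $D$.
\end{itemize}
Let $S$ be the number of ordered pairs of close points with $c \neq \pm c'$. We estimate $S$ from both sides.

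For the upper bound, set $\mu:=(1+\lambda)/2$ and $\nu:=(1-\lambda)/2$. Both are non-zero, because $\lambda \neq \pm 1$. Squaring the identity $d-\mu c=\nu(a-b)$ gives
\[
(d-\mu c)^2=\nu^2(c^2-4ab).
\]
So if $ab=a'b'$, then the point $(d,d')$ lies on the curve
\begin{equation} \label{hyperbola}
(X-\mu c)^2-(Y-\mu c')^2=\nu^2(c^2-c'^2).
\end{equation}
Let $P$ consist of all $(d,d')$ with $d,d'$ in the same block of $D$. Let $H$ consist of the curves \eqref{hyperbola} with $c,c'$ in the same block of $C$ and $c \neq \pm c'$. Then $|P|,|H| \leq nk$. The members of $H$ are hyperbolas since $\nu \neq 0$, and different pairs $(c,c')$ give different centres since $\mu \neq 0$. As $\lambda \neq 1$, the values $c$ and $d$ determine $(a,b)$, so different pairs counted by $S$ give different incidences. Lemma \ref{lem:trivial} now yields
\begin{equation} \label{upper}
S \leq I(P,H) \leq \sqrt 3\,(nk)^{3/2}.
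\end{equation}

The lower bound is as follows.

\begin{Claim}
$S \geq |G|-n-24n^2/k$.
\end{Claim}

Together with \eqref{upper} and the inequalities $n^{1/5} \leq k \leq 2n^{1/5}$, the claim gives
\[
|G| \leq n+\frac{24n^2}{k}+\sqrt 3\,(nk)^{3/2} \leq (1+24+\sqrt{24})\,n^{9/5} \leq 30\,n^{9/5}.
\]
Since $30^5<7^9$, we obtain $n \geq \frac17|G|^{5/9}$, which is the theorem.

\begin{proof}[Proof of Claim]
Discard the points of $G$ with $a=0$. They have distinct sums, so there are at most $n$ of them. Between each two neighbouring blocks of $C$, choose a real number not in $C$ and call it a \textit{divider} of $C$. Choose dividers of $D$ in the same way. Each of the two sets has at most $n/k$ dividers.

Fix $e \in E$. Every remaining point with product $e$ has the form $(x,e/x)$ with $x \neq 0$, and for this point
\[
c=x+\frac ex, \qquad d=x+\frac{\lambda e}{x}.
\]
These two functions of $x$ are continuous on $\R \setminus \{0\}$. Each takes any given value at most twice, since clearing the denominator gives a monic quadratic equation in $x$. Delete from $\R \setminus \{0\}$ every $x$ at which the first function is a divider of $C$ or the second is a divider of $D$. There are at most $4n/k$ such $x$, and none of them corresponds to a point of $G$. What is left is a union of at most $4n/k+2 \leq 6n/k$ intervals. By the intermediate value theorem, neither function can pass from one of its blocks to another within such an interval. Thus the points $(x,e/x) \in G$ coming from any one interval are pairwise close.

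Doing this for every $e \in E$ partitions the remaining points of $G$ into at most $6n^2/k$ non-empty groups of pairwise close points. Fix one point $(a',b')$ in each group. At most two points have a given sum and product, so at most four points $(a,b)$ of the group satisfy $c=\pm c'$. Every other point of the group forms with $(a',b')$ a pair counted by $S$. Hence $S \geq |G|-n-4 \cdot 6n^2/k$.
\end{proof}

The proof shows why $\lambda=-1$ is exceptional. In that case $\mu=0$, so the hyperbolas \eqref{hyperbola} are all centred at the origin and many of them can coincide, as they do for the graph \eqref{chang}. Note also that the claim uses the ordering of $\R$, so the argument does not cover the variant of \eqref{RN} over $\mathbb C$ which is mentioned in a remark in \cite{RN}.

\end{document}
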